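\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Buy}{\mathrm{Buy}}
\newcommand{\Sell}{\mathrm{Sell}}

\title{A Short Proof of the Price Guarantee\\ for the Greedy Sequencing Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A miner who controls the order of trades in a liquidity pool exchange can move the price against a user and keep the difference. Ferreira and Parkes introduced the Greedy Sequencing Rule as a defense. Their main theorem says that, in any two-token pool, each user's order either does as well as it would alone in the block, or can be left out at no loss to the miner.

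We prove this guarantee from the definitions with a single lemma. The lemma reflects one point on a chord of the trading curve, and it handles buys, sells, limit prices and feasibility together. We also show that the original formal statement, read word for word, can fail when orders abort. Our theorem corrects it without restricting the pool or the orders, and gives the original wording whenever no aborted order is revived in the comparison.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A liquidity pool exchange holds reserves of two tokens and executes orders one after another, each at a price set by the current reserves. The miner of a block decides which orders enter it and in what sequence. This allows the {\em sandwich attack}~\cite{daian,zhou}, in which the miner buys just before a user does and sells just afterwards.

Ferreira and Parkes~\cite{FP} proposed that the miner keep control of the block's content but follow a publicly checkable rule for its sequence. Their {\em Greedy Sequencing Rule} steers the reserves back toward their initial value for as long as both buys and sells remain. Their main theorem offers each user one of two guarantees. Under {\em isolation}, the user trades on terms at least as good as in an otherwise empty block. Under {\em indifference}, the miner would do at least as well without the user's order.

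The original proof rests on ten auxiliary statements, most of them spread over three appendices. We ask how much of this is needed. Our results are as follows.
\begin{enumerate}
\item {\bf Lemma~\ref{lemma:shift}.} An order that succeeds at one state also succeeds, on terms at least as good, at every state further in its favor. This is the only auxiliary result we use.

\item {\bf Proposition~\ref{prop:aborts}.} The formal statement in~\cite{FP} is false as written, even for the product potential and four market orders. Deleting a user's order can let an aborted order succeed, at the miner's expense.

\item {\bf Theorem~\ref{thm:greedy} (Main).} Every user gets isolation or indifference, for all potentials, blocks and limit prices allowed in~\cite{FP}. Isolation is measured by the notion of better execution defined in~\cite{FP}. For indifference, the miner leaves out the user's order together with the later orders that aborted anyway. The original wording follows whenever no aborted order is revived (Corollary~\ref{cor:verbatim}).
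\end{enumerate}

\subsection{Technical overview}

Suppose an order moves the pool from $U$ to $V$, and we restart it from a more favorable state $U'$. Draw the chord from $U'$ to $V$. By quasiconcavity it lies above the trading curve, so it has a point $M$ directly above $U$. Let $N$ be the mirror image of $M$ in the midpoint of the chord. The move from $U'$ to $N$ is the same vector as the move from $M$ to $V$. It therefore costs the trader no more than the original move did, and it ends above the curve. Dropping from $N$ to the curve only lowers the cost.

Both halves of the theorem are instances of this fact. If the user's order starts on its favorable side of the initial state, we get isolation. If not, the rule forces all later orders to have the same type as the user's. Deleting the user's order then shifts each of them in its own favor, and we get indifference.

\subsection{Related work}

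\noindent{\bf The Greedy Sequencing Rule.} The model, the rule, the guarantee and the division into the two cases above are due to Ferreira and Parkes~\cite{FP}. So is the content of Lemma~\ref{lemma:shift}, which they reach as a corollary in their Appendix~C. They write the trading curve as the graph of a function, identify its epigraph with a superlevel set, deduce convexity and monotone slopes, and derive a pricing lemma. They then argue separately about feasibility, for each order type, and finally split the block into a core and a tail. Our proof uses none of these intermediate results.

Li et al.~\cite{Li} study optimal miner strategies under the rule, and recall the guarantee without proving it again. We borrow their position-by-position description of the rule. We know of no other proof of the guarantee, and of no earlier mention of the difficulty with aborted orders.

\vspace{1mm}\noindent{\bf Convexity.} The inequality behind Lemma~\ref{lemma:shift} is the classical fact that the equal-length increments of a convex function are nondecreasing, a property associated with Wright~\cite{Wright}. Its textbook proof also uses two mirror-image points of a chord. We apply that device directly to the potential, so that one construction gives both the price and the feasibility of the trade. Working with the convex set of reserves, in place of a formula for its boundary, is the approach of Angeris et al.~\cite{Angeris}.

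\vspace{1mm}\noindent{\bf Other defenses.} McLaughlin et al.~\cite{CLVR} propose a different ordering rule for the same kind of exchange. Chan, Wu and Shi~\cite{CWS} obtain stronger guarantees by settling each block as a batch, and Li, Shi and Zhang~\cite{LSZ} prove limits on such mechanisms. We stay with sequential execution.

\subsection{Paper organization}

Section~\ref{sec:background} defines the exchange and proves the lemma. Section~\ref{sec:model} defines blocks and utilities. Section~\ref{sec:greedy} states the rule, gives the counterexamples and proves the theorem. Section~\ref{sec:conclusion} concludes.

\section{Background}\label{sec:background}

A {\em state} $U=(U_1,U_2)$ lists the reserves of the two tokens. States lie in $D=\mathbb R_{\ge0}^2$, as in~\cite{FP}, or in $D=\mathbb R_{>0}^2$, which suits the product potential $U_1U_2$. Vectors are compared coordinatewise. The {\em potential} $\phi:D\to\mathbb R$ is assumed to be
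\begin{itemize}
\item continuous;
\item {\em strictly increasing}: $\phi(U)>\phi(V)$ whenever $U\ge V$ and $U\ne V$; and
\item {\em quasiconcave}: on any segment, $\phi$ is at least the smaller of its two endpoint values.
\end{itemize}
Fix an initial state $X_0$ and put $c=\phi(X_0)$. The {\em trading curve} is $L=\{U\in D:\phi(U)=c\}$. Since $\phi$ is strictly increasing,
\begin{equation}\label{eq:above}
\text{if $U\in L$, $W\in D$ and $W_1=U_1$, then}\quad \phi(W)\ge c\iff W\ge U .
\end{equation}

The orders $\Buy(q,p)$ and $\Sell(q,p)$ trade $q\ge 0$ units of token $1$ with limit price $p$. We omit $p$ for {\em market orders}, which have no limit. We describe both types by a pair $(d,b)$, where $d$ is the change in the pool's token $1$ and $b$ is the largest change in the pool's token $2$ that the owner accepts:
\[
\Buy(q,p):\ (d,b)=(-q,\;pq),\qquad\qquad \Sell(q,p):\ (d,b)=(q,\;-pq).
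\]
A market buy has $b=\infty$ and a market sell has $b=0$.

\begin{definition}[Order execution]\label{def:execution}
An order $(d,b)$ {\em succeeds} at $U\in L$ if some $V\in L$ has $V_1-U_1=d$ and $V_2-U_2\le b$. The pool then moves to $V$, which is unique by~\eqref{eq:above}, and the order's {\em payoff} is $U-V$. Otherwise the order {\em aborts}: the pool stays at $U$ and the payoff is $(0,0)$.
\end{definition}

This is the execution rule of~\cite{FP}. There, the trade selects the smallest token $2$ reserve that keeps the potential at least $c$, and it goes through if the result lies on $L$ and meets the limit. By~\eqref{eq:above}, whenever $L$ has a point with first coordinate $U_1+d$, that point is the one selected.

\subsection{Moving an order to a better state}

Buyers want a large reserve of token $1$ and sellers want a small one. In both cases, $U'$ is on the favorable side of $U$ when $d\cdot(U_1'-U_1)\le0$.

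\begin{lemma}[Shift Lemma]\label{lemma:shift}
Let $U,U'\in L$, and let $(d,b)$ be an order with $d\cdot(U_1'-U_1)\le0$. If the order succeeds at $U$, then it succeeds at $U'$ with a payoff at least as large.
\end{lemma}

\begin{proof}
Let the order move $U$ to $V$ (Figure~\ref{fig:chord}). By hypothesis $U_1$ lies between $U_1'$ and $V_1=U_1+d$, so the segment from $U'$ to $V$ has a point $M$ with $M_1=U_1$. The point $N=U'+V-M$ is on the same segment, and $N_1=U_1'+d$. Quasiconcavity gives $\phi(M)\ge c$ and $\phi(N)\ge c$.

Let $R$ be an endpoint of the segment with $R_1\ge N_1$. Then $\phi(N_1,R_2)\le\phi(R)=c\le\phi(N)$, so by continuity there is a point $V'\in L$ with $V_1'=N_1$. By~\eqref{eq:above} we have $N\ge V'$ and $M\ge U$. Therefore
\[
V'-U'\;\le\;N-U'\;=\;V-M\;\le\;V-U .
\]
In particular $V_2'-U_2'\le b$. So the order succeeds at $U'$, with payoff $U'-V'\ge U-V$.
\end{proof}

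\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.7,yscale=0.75]
\draw[thick,domain=0.9:4.8,samples=60] plot (\x,{6/\x}) node[right] {$L$};
\draw (1,6)--(4,1.5);
\draw[dashed] (2,4.5)--(2,3);
\draw[dashed] (3,3)--(3,2);
\foreach \p in {(1,6),(2,3),(3,2),(4,1.5),(2,4.5),(3,3)}
  \node[circle,fill,inner sep=1.4pt] at \p {};
\node[left] at (1,6) {$U'$};
\node[below left] at (2,3) {$U$};
\node[below left] at (3,2) {$V'$};
\node[below] at (4,1.5) {$V$};
\node[above right] at (2,4.5) {$M$};
\node[above right] at (3,3) {$N$};
\end{tikzpicture}
\caption{The Shift Lemma for a sell order. The vectors $N-U'$ and $V-M$ are equal.}
\label{fig:chord}
\end{figure}

\section{Communication Model}\label{sec:model}

Each user sends one order to the miner. The miner keeps any of these, adds any orders of its own, and publishes an {\em execution ordering} $T=(T_1,\dots,T_n)$. Order $T_t$ executes at $X_{t-1}$ and leaves the pool at $X_t\in L$. We write $x_t$ for the token $1$ reserve at $X_t$, and $(d_t,b_t)$ for the pair describing $T_t$.

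\subsection{User and miner utility}

An agent's {\em utility} is the sum of the payoffs of the orders it owns.\footnote{The displayed utility formulas in~\cite{FP} have the sign of the change in the pool's reserves. Their text and proofs use the change in the trader's holdings, and so do we.} An ordering {\em dominates} another for an agent if it gives that agent a utility at least as large in both tokens. All orderings start from $X_0$. We write $T_{-t}$ for $T$ with $T_t$ deleted, and $(T_t)$ for the ordering that consists of $T_t$ alone.

\section{Greedy Sequencing Rule}\label{sec:greedy}

While both types of order remain, the rule asks for a buy if the token $1$ reserve is at least $x_0$, and for a sell otherwise. After one type runs out it asks for nothing. Its possible outputs are thus the following orderings.

\begin{definition}[Valid ordering]\label{def:valid}
An ordering $T$ is {\em valid} if at every position $t$ at least one of the following holds:
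\begin{itemize}
\item $T_t$ is a buy and $x_{t-1}\ge x_0$, or $T_t$ is a sell and $x_{t-1}<x_0$;
\item the orders $T_t,\dots,T_n$ are all buys or all sells.
\end{itemize}
\end{definition}

Nothing below changes if sells are also allowed when $x_{t-1}=x_0$, as in~\cite{Li}. The formal statement in~\cite[Section~5.1]{FP} is that, for every valid $T$ and every user order $T_t$,
\begin{equation}\label{eq:original}
\text{$T_{-t}$ dominates $T$ for the miner, or $T$ dominates $(T_t)$ for the user.}\tag{$*$}
\end{equation}

\subsection{Aborted orders}

This subsection explains how the theorem has to be worded. Its proof does not depend on anything here.

\begin{proposition}\label{prop:aborts}
Statement~\eqref{eq:original} can fail for the product potential, even with market orders only.
\end{proposition}

\begin{proof}
Let $X_0=(6,10)$ and $T=(\Buy(1),\Buy(2),\Buy(3),\Buy(1))$, where the miner owns only $T_4$. This ordering is valid because it has no sells. The states are
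\begin{align*}
T:&\quad (6,10)\to(5,12)\to(3,20)\to(3,20)\to(2,30),\\
T_{-2}:&\quad (6,10)\to(5,12)\to(2,30)\to(1,60).
\end{align*}
Here $\Buy(3)$ aborts in $T$ but succeeds in $T_{-2}$. The owner of $T_2$ pays $8$ in $T$ and would pay $5$ alone. The miner pays $10$ in $T$ and $30$ in $T_{-2}$, for the same one unit. So both alternatives fail for $t=2$.
\end{proof}

The original proof asserts that deleting $T_t$ improves the state seen by every later order. That step breaks when a revived order moves the pool. The miner in the example still has no use for $T_2$, since it can leave out $T_3$ as well and pay only $3$.

A second exception is one of wording. With the same pool, take the valid ordering $T=(\Buy(4),\Sell(1,5),\Buy(1))$, where the miner owns only $T_3$. The states are $(6,10)\to(2,30)\to(3,20)\to(2,30)$. The miner again pays $10$ in $T$ and $30$ in $T_{-2}$. The seller's payoff is $(-1,10)$. Alone, the sale would raise only $10/7$ and would abort, with payoff $(0,0)$. These two vectors are incomparable, so~\eqref{eq:original} fails. Ferreira and Parkes count this case as a {\em better execution} for the user, and better execution is what their proof establishes. We use the same notion.\footnote{Both examples also work on the closed quadrant, with $\phi(U)=(U_1+1)(U_2+1)$ and $X_0=(5,9)$.}

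\subsection{Execution quality}

\begin{theorem}\label{thm:greedy}
Let $T$ be a valid ordering and let $T_t$ be a user's order. Let $\widehat T$ be obtained from $T$ by deleting $T_t$ and every later order that aborts in $T$. At least one of the following holds.
\begin{enumerate}
\item {\bf Isolation.} If $T_t$ succeeds when alone in the block, then it succeeds in $T$ with a payoff at least as large.
\item {\bf Indifference.} The ordering $\widehat T$ is valid and dominates $T$ for the miner.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d_t\cdot(x_{t-1}-x_0)\le0$, then Lemma~\ref{lemma:shift} with $U=X_0$ and $U'=X_{t-1}$ gives isolation.

Otherwise the first condition of Definition~\ref{def:valid} fails at $t$, so $T_t,\dots,T_n$ all have the same type. Put $\delta=x_t-x_{t-1}$. This is $0$ or $d_t$, so $d_s\delta\ge0$ for all $s>t$.

We claim that each $T_s$ with $s>t$ that is kept in $\widehat T$ starts there from token $1$ reserve $x_{s-1}-\delta$. This holds for the first such order, because aborted orders do not move the pool. Suppose it holds for $T_s$. Since $T_s$ succeeds at $X_{s-1}$ and $d_s\cdot(-\delta)\le0$, Lemma~\ref{lemma:shift} shows that $T_s$ succeeds in $\widehat T$ with a payoff at least as large as in $T$. It changes the reserve by $d_s$ in both orderings, so the claim passes to the next kept order.

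The orders before position $t$ are unaffected, and any deleted order of the miner had payoff zero. Summing payoffs shows that $\widehat T$ dominates $T$ for the miner. Finally, $\widehat T$ is valid: deletion preserves both conditions of Definition~\ref{def:valid} before position $t$, and from there on only one type remains.
\end{proof}

Indifference does not require censoring anyone else. The other users' aborted orders can be appended to $\widehat T$. They have the same type as $T_t$ and come after all the miner's orders, so validity and the miner's utility are preserved.

We now recover the original wording. Its two hypotheses below hold, in particular, when no order aborts. The two examples above show that neither can be dropped.

\begin{corollary}\label{cor:verbatim}
Let $T$ be valid and let $T_t$ be a user's order. Then~\eqref{eq:original} holds provided that
\begin{enumerate}
\item[(a)] every order other than $T_t$ that aborts in $T$ also aborts in $T_{-t}$, and
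\item[(b)] if $T_t$ aborts when alone, then it also aborts in $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under indifference, (a) says that $\widehat T$ comes from $T_{-t}$ by deleting orders that abort in $T_{-t}$, so the two orderings give the miner the same utility. Under isolation, either $T_t$ succeeds alone and its payoff in $T$ is at least as large, or by (b) both payoffs are zero.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The guarantee of the Greedy Sequencing Rule follows from one comparison on a chord of the trading curve. Applied to the user's order, it gives isolation. Applied to the orders that follow, it gives indifference, once the aborted ones are set aside.

The argument does not reach two natural extensions.
\begin{itemize}
\item Lemma~\ref{lemma:shift} needs the reachable states to be ordered along a curve. {\em What can be guaranteed for pools of three or more tokens?} This question was raised in~\cite{FP}.
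\item We assume, as~\cite{FP} does, that every trade preserves the potential. {\em Does Theorem~\ref{thm:greedy} have an analogue when fees stay in the pool, so that the curve moves during the block?}
\end{itemize}

\begin{thebibliography}{9}

\bibitem{Angeris}
G.~Angeris, T.~Chitra, T.~Diamandis, A.~Evans, and K.~Kulkarni.
The geometry of constant function market makers.
arXiv:2308.08066, 2023.

\bibitem{CWS}
T-H.~H. Chan, K.~Wu, and E.~Shi.
Mechanism design for automated market makers.
arXiv:2402.09357, 2024.

\bibitem{daian}
P.~Daian, S.~Goldfeder, T.~Kell, Y.~Li, X.~Zhao, I.~Bentov, L.~Breidenbach, and A.~Juels.
Flash Boys 2.0: Frontrunning in decentralized exchanges, miner extractable value, and consensus instability.
In {\em IEEE Symposium on Security and Privacy}, 2020.

\bibitem{FP}
M.~V.~X. Ferreira and D.~C. Parkes.
Credible decentralized exchange design via verifiable sequencing rules.
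In {\em Proceedings of the 55th ACM Symposium on Theory of Computing}, pages 723--736, 2023.
Statements and section numbers refer to arXiv:2209.15569.

\bibitem{LSZ}
Y.~Li, E.~Shi, and M.~Zhang.
A trilemma in AMM mechanism design.
arXiv:2605.27602, 2026.

\bibitem{Li}
Y.~Li, M.~Zhang, J.~Li, E.~Chen, X.~Chen, and X.~Deng.
MEV makes everyone happy under greedy sequencing rule.
arXiv:2309.12640, 2023.

\bibitem{CLVR}
R.~McLaughlin, N.~Chemaya, D.~Liu, and D.~Malkhi.
CLVR ordering of transactions on AMMs.
arXiv:2408.02634, 2024.

\bibitem{Wright}
E.~M. Wright.
An inequality for convex functions.
{\em American Mathematical Monthly}, 61:620--622, 1954.

\bibitem{zhou}
L.~Zhou, K.~Qin, C.~Ferreira Torres, D.~V. Le, and A.~Gervais.
High-frequency trading on decentralized on-chain exchanges.
In {\em IEEE Symposium on Security and Privacy}, 2021.

\end{thebibliography}

\end{document}
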